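\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\renewcommand{\mod}{\operatorname{mod}}
\newcommand{\umod}{\operatorname{\underline{mod}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\coh}{\operatorname{coh}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ZZ}{\mathbb Z}\newcommand{\XX}{\mathbb X}\newcommand{\Se}{\mathbb S}
\newcommand{\cC}{\mathcal C}\newcommand{\cD}{\mathcal D}\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}\newcommand{\cI}{\mathcal I}\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}\newcommand{\cT}{\mathcal T}\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}\newcommand{\cW}{\mathcal W}
\newcommand{\hB}{\widehat B}
\newtheorem{theorem}{Theorem}[section]
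\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{\Large\bf Derived equivalence classification of selfinjective algebras of polynomial growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give complete derived invariants for the representation-infinite selfinjective algebras of polynomial growth over an algebraically closed field, with no symmetry assumption and with all scalar parameters determined. For the orbit algebras $\hB/g$, where $B$ is tubular or tilted of Euclidean or wild type, we prove that derived equivalence coincides with stable equivalence, and that the conjugacy class of $g$ is a complete invariant. In the domestic case we list all the classes.
\end{abstract}

\section{Introduction.}

We work over an algebraically closed field $K$. Algebras are finite dimensional, basic and connected, modules are finite dimensional right modules, and functors are $K$-linear. Two algebras $A$, $A'$ are \emph{derived equivalent} if $D^b(A)=D^b(\mod A)$ and $D^b(A')$ are triangle equivalent. They are \emph{stably equivalent} if $\umod A$ and $\umod A'$ are equivalent as $K$-categories; no compatibility with triangles is required.

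Let $\hB$ be the repetitive category of an algebra $B$, and $\nu$ its Nakayama automorphism. An automorphism $g$ of $\hB$ is \emph{positive} if some positive power of $g$ acts on objects as a positive power of $\nu$. Then the orbit algebra $\hB/g$ is selfinjective, and every admissible infinite cyclic group has a positive generator. We say that $\hB/g$ is of \emph{Euclidean}, \emph{wild tilted} or \emph{tubular type} if $B$ is tilted of Euclidean type, tilted of wild type, or tubular.

By Skowro\'nski's Morita classification (see \cite{S1}, \cite{S2}), a representation-infinite selfinjective algebra of polynomial growth is of Euclidean type, of tubular type, or nonstandard. The nonstandard domestic algebras are derived equivalent to the algebras $\Omega(n)$ \cite{BHS2}. The nonstandard nondomestic ones are derived equivalent to algebras from a short list \cite{BiHS2}, recalled in Section~\ref{sec:7}. As in \cite{HS1}, we take this classification as given. We need it only to know that our cases are exhaustive.

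The representation-finite selfinjective algebras were classified up to derived equivalence by Asashiba \cite{A2}. Holm and Skowro\'nski \cite{HS1} completed the classification of the domestic symmetric algebras. They later treated the symmetric algebras of polynomial growth \cite{HS2}, leaving open the role of the scalar in three families $\Lambda_3'(\lambda)$, $A_1(\lambda)$, $\Lambda_3(\lambda)$. For these classes, stable equivalences of Morita type were studied in \cite{ZZ}; see \cite{LCLX} for Brauer graph algebras. Beyond the symmetric case, there are normal forms for one-parametric algebras \cite{BHS1} and for weakly symmetric algebras of tubular type \cite{BiHS1}. There is also a classification when $B$ is piecewise hereditary of tree type and $g$ is a power of $\nu$ twisted by an automorphism of $B$ \cite{A3}, \cite{AKNY}. Recently Asashiba, Itaba and Saor\'{\i}n \cite{AIS} showed that the published classification of the weakly symmetric algebras of Euclidean type is incomplete.

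Our main result covers all three types and all automorphisms.

\begin{theorem}\label{th:main}
Let $A=\hB/g$ and $A'=\hB'/g'$ be of Euclidean, wild tilted or tubular type, with $g$ and $g'$ positive. The following are equivalent.
\begin{enumerate}
\item[(1)] $A$ and $A'$ are derived equivalent.
\item[(2)] $A$ and $A'$ are stably equivalent.
\item[(3)] There is a triangle equivalence $\Phi:\umod\hB'\to\umod\hB$ with $\Phi g'\cong g\Phi$.
\end{enumerate}
\end{theorem}

It gives the following extension of \cite[Theorem 1.1]{HS1} from symmetric to all selfinjective algebras. Here $\omega$ is the canonical class.

\begin{theorem}\label{th:dom}
Two representation-infinite domestic selfinjective algebras are derived equivalent if and only if they are stably equivalent. The equivalence classes correspond bijectively to the triples $(\XX,m,[\theta])$, where $\XX$ is a domestic weighted projective line, $m\geq1$ is an integer, and $[\theta]$ is a conjugacy class in $\Pic\XX\rtimes\Aut\XX$ with $2\deg\theta=m\deg\omega$.
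\end{theorem}

The triples and their normal forms are described in Section~\ref{sec:3}. We also answer the questions left open in \cite{HS2}.

\begin{theorem}\label{th:scalar}
In each of the families $\Lambda_3'(\lambda)$, $A_1(\lambda)$, $\Lambda_3(\lambda)$, the algebras with parameters $\lambda,\mu\in K\setminus\{0,1\}$ are derived equivalent if and only if
\[
\mu\in[\lambda]:=\{\lambda,\ 1/\lambda,\ 1-\lambda,\ 1/(1-\lambda),\ \lambda/(\lambda-1),\ (\lambda-1)/\lambda\}.
\]
\end{theorem}

Together with the known results recalled in Section~\ref{sec:7}, these theorems decide derived equivalence for all selfinjective algebras of polynomial growth. In the tubular case we give the complete invariant but do not enumerate its values. We do not decide whether stable equivalence implies derived equivalence for the nonstandard nondomestic algebras.

The main difficulty comes from proper roots of $\nu$, studied in \cite{LS}. We encode them by rectangular Lefschetz decompositions in the sense of Kuznetsov \cite{Ku}, and show in Section~\ref{sec:4} that for square roots all such decompositions are related by mutations. The minimization argument is inspired by the transitivity proofs in \cite{CB} and \cite{BDSW}. Halves of sections occur in Hanihara's work on roots of $\tau$ \cite{Han}. Lifting simple modules from the stable to the derived category follows ideas of Okuyama, Linckelmann and Rickard (see \cite{R2}). Section~\ref{sec:5} recovers $g$ from the stable category, and Section~\ref{sec:6} completes the proof. For background we refer to \cite{ARS}, \cite{Ha}, \cite{Me} and \cite{S2}.

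\section{Repetitive categories and their automorphisms.}\label{sec:2}

Let $B$ be a triangular algebra with $n\geq2$ simple modules. For an object $x$ of $\hB$, let $S_x$ be the simple module at $x$ and $P_x$ its projective cover. Our convention is that $P_{\nu x}$ is the injective envelope of $S_x$, so that
\[
[P_x:S_y]=[P_y:S_{\nu^{-1}x}].
\]
Order the objects by the transitive closure of the relation $y\leq x$ if $[P_x:S_y]\neq0$. Put $\cD=D^b(\mod\hB)$ and $\cT=\umod\hB$, and let $\pi:\cD\to\cT$ be the quotient by the perfect complexes. The Serre functor of $\cT$ is $\Se=\tau[1]=\nu[-1]$. We write $K_0=K_0(\cT)$, with Euler form $\chi$.

A \emph{height function of period $a$} is an order-preserving integer function $d$ on objects with $d(\nu x)=d(x)+a$. The composition factors of $P_x$ then have heights in $[d(x)-a,d(x)]$. A \emph{window} is the full subcategory on the objects with heights in an interval $[i,i+a-1]$.

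A locally bounded selfinjective category with acyclic quiver and a height function is the repetitive category of each of its finite windows $C$. Indeed, the morphisms between $C$ and $\nu C$ form the bimodule $D(C)$, and there are none between more distant translates. By Happel's theorem \cite{Ha}, $\pi$ restricts to an equivalence $D^b(C)\to\cT$.

By \cite{C}, every derived equivalence between triangular algebras is standard. In particular, two such equivalences are isomorphic if their restrictions to a tilting subcategory are isomorphic.

\begin{lemma}\label{lem:rec}
Let $R$ be a locally bounded selfinjective category, and let $\Psi:\umod\hB\to\umod R$ be a triangle equivalence which induces a bijection between the simple modules. Then $\Psi$ is induced by an isomorphism $\hB\to R$, unique up to an inner automorphism. In particular, if $g$ is positive and $\Psi g\cong h\Psi$ for an automorphism $h$ of $R$, then $\hB/g^k\cong R/h^k$ for all $k\geq1$.
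\end{lemma}

\begin{proof}
The functor $\Psi$ preserves $\Ext^1$ between simple modules and commutes with $\nu=\Se[1]$. So the height function with window $B$ transfers to $R$, and $R=\widehat C$ for the corresponding window $C$. Now $\Psi$ is an equivalence $D^b(B)\to D^b(C)$ matching the simple modules. Being standard, it comes from an isomorphism $B\to C$, whose extension $\hB\to R$ induces $\Psi$.

For uniqueness, let $h$ be an automorphism of $\hB$ and $\eta$ an isomorphism from the identity functor of $\cT$ to $h$. Then $h$ fixes the objects, and $\eta$ gives a scalar $\eta_x$ on each $S_x$. For any window $C$, the category $\mod C$ is full in $\cT$. Evaluating $\eta$ on the indecomposable projective $C$-modules shows that $h$ acts on $C$ as conjugation by the family $(\eta_x)$. A $\nu$-periodic enumeration of the objects, compatible with $\leq$, is a height function of period $n$, and every arrow lies in one of its windows. Hence $h$ is inner.

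Finally, automorphisms which differ by an inner one have isomorphic orbit categories.
\end{proof}

Let $g$ be positive, with $g^N=\nu^k$ on objects. Write $k/N=b/a$ in lowest terms, choose integers $u,v$ with $bu+av=1$ (and $u=0$ if $a=1$), and put
\[
m=2b/a,\qquad \sigma=g^a\nu^{-b},\qquad \psi=g^u\nu^v .
\]
Since $g$ and $\nu$ commute up to inner automorphisms, we have $\nu\cong\psi^a\sigma^{-u}$ and $g\cong\psi^b\sigma^v$. The automorphism $\sigma$ has finite order on objects. For a fixed object $x_0$, the formula
\begin{equation}\label{eq:height}
d(y)=\max\{k\mid \psi^k\sigma^jx_0\leq y\text{ for some }j\}
\end{equation}
defines a $\sigma$-invariant height function of period $a$ with $d(\psi y)=d(y)+1$. We fix it from now on. Each height is taken by $n/a$ objects.

We use two facts from covering theory, for $B$ as in Theorem~\ref{th:main}.
\begin{itemize}
\item The push-down functor identifies $\umod(\hB/g)$ with the orbit category $\cT/g$ (see \cite{S1}, \cite{EKS}).
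\item Let $\cE$ be a tilting subcategory of the perfect complexes, on whose indecomposable objects $g$ acts freely. Then there is an equivalence $\cD\simeq D^b(\mod\cE)$ commuting with $g$, and $\hB/g^k$ is derived equivalent to $\cE/g^k$ for all $k\geq 1$ (see \cite{A1}, \cite{Ke}).
\end{itemize}

\smallskip
{\sc The tilted case.} Here $\cT\simeq D^b(H)$, with $H$ hereditary and representation-infinite. Let $\cC$ be the Auslander--Reiten component containing the projective $H$-modules, regarded also as a full subcategory. Autoequivalences permute the components $\cC[i]$. A power of $\sigma$ fixes all $S_x$, so $\sigma$ preserves $\cC$. It has finite order on the objects of $\cC$, because these are determined by their classes in $K_0$. As $\nu\cC=\cC[2]$, we get $g\cC=\cC[m]$ and $\psi\cC=\cC[2/a]$. Hence $a\leq2$.

Put $\rho=\psi[-2/a]$, so that $\rho^a\cong\tau\sigma^u$. Apply \eqref{eq:height} to the path order on $\cC$, with $\rho^{-1}$ in place of $\psi$. This gives a $\sigma$-invariant order-preserving function $\ell$ on $\cC$ with $\ell(\rho^{-1}X)=\ell(X)+1$. The objects with $0\leq\ell<a$ form a section $\Sigma$, and we choose $H=\End\Sigma$. Then $\sigma$ preserves $\cH=\mod H$.

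If $a=2$, put $\Sigma_0=\ell^{-1}(0)$. The indecomposable modules $M$ with $\rho^{-1}M\notin\cH$ are exactly the $n/2$ injective modules in $\cI=\psi\Sigma_0$, and $\rho^{-1}\cI=\Sigma_0[1]$.

\smallskip
{\sc The tubular case.} Here $\cT\simeq D^b(\cH)$, where $\cH=\coh\XX$ and $\XX$ has type $(2,2,2,2)$, $(3,3,3)$, $(2,4,4)$ or $(2,3,6)$. We recall some facts from \cite{LM} and \cite{Me}. Autoequivalences act on the quotient $(\rk,\deg):K_0\to\ZZ^2$, and this maps $\Aut\cT$ onto $SL_2(\ZZ)$. Those which preserve $\cH$ form the group $\Pic\XX\rtimes\Aut\XX$. Each indecomposable object $X$ has a \emph{phase} $\phi(X)\in\mathbb R$, lifting the direction of its rank and degree, with $\phi(X[1])=\phi(X)+1$. The indecomposables of a given phase form a family of pairwise orthogonal tubes. If $\Hom(X,Y)\ne0$, then $0\leq\phi(Y)-\phi(X)\leq1$. Exceptional objects are determined up to an even shift by their classes.

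An autoequivalence which fixes all exceptional objects fixes the structure sheaf and at least three points of $\XX$, so it is isomorphic to the identity. The same holds if it fixes all $S_x$, since it then acts trivially on $K_0$ and on phases. Thus $\sigma$ has finite order, and it preserves $\cH$, rank and degree.

For a suitable Euclidean structure on $\mathbb R^2$, the functor $\psi$ adds $2/a$ to all phases and $g$ adds $m$. In particular $a\in\{1,2,3,4,6\}$. If $a=2$, then $\rho=\psi[-1]$ preserves $\cH$, rank and degree, and $\rho^2\cong\tau\sigma^u$.

\section{Derived normal forms of domestic selfinjective algebras.}\label{sec:3}

We first construct an algebra for every possible value of the invariant. On $D^b(H)$ we write $\nu=\tau[2]$.

\begin{proposition}\label{prop:exist}
Let $H$ be hereditary and representation-infinite. Let $g$ be a triangle autoequivalence of $D^b(H)$ such that $g\cC=\cC[m]$ with $m\geq1$, and $g^2\nu^{-m}$ has finite order on the objects of $\cC$. Then $g$ is induced by a positive automorphism of $\hB$, for some tilted algebra $B$ with $D^b(B)\simeq D^b(H)$.
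\end{proposition}

\begin{proof}
Write $m/2=b/a$, and define $\sigma,\psi,\rho,\Sigma$ and $H=\End\Sigma$ as in Section~\ref{sec:2}. By Lemma~\ref{lem:rec}, it suffices to find $B$ such that $g$ permutes the $\nu$-translates of the simple $B$-modules. For $m$ even, $B=H$ has this property.

Let $m$ be odd, and let $\cW$ be the thick subcategory generated by $\Sigma_0$. The modules in $\cW$ are the modules over $H_0=\End\Sigma_0$. We have ${}^\perp\cW=\psi^{-1}\cW$ and $\cW^\perp=\psi\cW$, these being generated by $\rho^{-1}\Sigma_0$ and $\cI$.

Let $I_0$ be the minimal injective cogenerator of $\mod H_0$. It has no summand in $\cI$, so $\rho^{-1}I_0$ is a rigid $H$-module lying in ${}^\perp\cW$. Therefore $T=\Sigma_0\oplus\rho^{-1}I_0$ is a tilting module. Put $B=\End T$. For a simple $H_0$-module $S$, Serre duality gives
\[
\Hom(\rho^{-1}I_0,\psi S[k])\cong D\Hom(\sigma^uS[k],I_0).
\]
So the simple $B$-modules are the objects $S$ and $\psi S$. Their $\nu$-translates are permuted by $\psi$ and $\sigma$, hence by $g$.
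\end{proof}

For $H$ of Euclidean type, $D^b(H)\simeq D^b(\coh\XX)$ for a unique domestic $\XX$, and $\cC$ consists of the indecomposable vector bundles. By \cite{LM},
\[
\Aut D^b(\coh\XX)=\ZZ\times(\Pic\XX\rtimes\Aut\XX).
\]
Write $g=\theta[m]$ with $\theta=(L,\varphi)$, and put $\deg\theta=\deg L$. There are finitely many indecomposable bundles of each slope. So the finite order condition of Proposition~\ref{prop:exist} is equivalent to $2\deg\theta=m\deg\omega$. We take the algebra $\hB/g$ constructed above as the normal form attached to $(\XX,m,[\theta])$.

The triples are listed below. Here $z$ is a coordinate on $\XX$, $\lambda$ runs through $K^*$, and $\vec x,\vec y$ are the classes of the weighted points $0,\infty$.

\begin{center}\small
\begin{tabular}{l|l|p{8.2cm}}
type of $\XX$ & $m$ & classes $[\theta]$\\ \hline
$(1,1)$ & any & $\varphi(z)=\lambda z$, with $\lambda\sim\lambda^{-1}$; \ $\varphi(z)=z+1$\\
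$(1,q)$, $q\geq2$ & $m(q+1)$ even & $\varphi(z)=\lambda z$; \ $\varphi(z)=z+1$\\
$(p,q)$, $2\leq p<q$ & $m\frac{p+q}{\gcd(p,q)}$ even & $\varphi(z)=\lambda z$, with $\gcd(p,q)$ choices of $L$\\
$(p,p)$, $p\geq2$ & any & $\varphi(z)=\lambda z$, $L=i\vec x-(m+i)\vec y$, $i\in\ZZ/p$, with $(i,\lambda)\sim(-m-i,\lambda^{-1})$; one class with $\varphi(z)=1/z$\\
$(2,2,r)$, $r$ odd & any & three classes for $m$ even, two for $m$ odd\\
$(2,2,r)$, $r$ even & even & five classes\\
$(2,3,3)$, $(2,3,4)$, $(2,3,5)$ & even & three, two and one classes, respectively
\end{tabular}
\end{center}

In the first four rows, $\Aut\XX$ is $PGL_2(K)$, the affine group, $K^*$, and $K^*\rtimes\ZZ/2$, respectively. The degree zero part $\Pic_0\XX$ is cyclic of order $\gcd(p,q)$, and $\deg\omega=-(p+q)/\gcd(p,q)$. For $p=q$ and $\varphi(z)=1/z$, conjugation by $\vec x$ changes $L$ by the generator $\vec x-\vec y$ of $\Pic_0\XX$.

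In the fifth row, $\deg\omega=-2$ and $\Pic_0\XX=\{0,\vec x_1-\vec x_2\}$. The nontrivial automorphism of $\XX$ adds $(\deg L)(\vec x_1-\vec x_2)$ to $L$.

In the last two rows, $\deg\omega=-1$, and the group is $\ZZ\omega\times G_0$. Here $G_0$ is $S_4$ for $r=2$, dihedral of order $8$ for even $r\geq4$, and $S_3$, $\ZZ/2$, $1$ for the last three types. In each case the table follows.

We now locate the nonstandard algebras. The algebra $\Omega(n)$ of \cite{HS1} has a loop $\alpha$ and a cycle $\beta=\beta_1\cdots\beta_n$ at the vertex $1$. Its relations are $\alpha^2=\alpha\beta=-\beta\alpha$, $\beta_n\beta_1=0$, and $\beta_j\cdots\beta_n\alpha\beta_1\cdots\beta_j=0$ for $2\leq j\leq n-1$.

\begin{proposition}\label{prop:omega}
In every characteristic, $\Omega(n)$ is an orbit algebra of Euclidean type. Its triple has type $(1,2n-1)$, $m=1$ and $\varphi(z)=z+1$.
\end{proposition}

\begin{proof}
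Give $\alpha$ and $\beta_1$ degree $1$, and the other arrows degree $0$. The relations are homogeneous and the socle has degree $2$. So the associated covering has a height function of period $2$, and $m=1$.

A window $B$ consists of the hereditary algebra with the parallel paths $\alpha$ and $\beta$, together with a tail $\beta_2\cdots\beta_n$ bound by $\beta_n\beta_1=0$. This is a tubular extension of type $(1,2n-1)$, hence a tilted algebra of Euclidean type.

The modules $M_\lambda=e_1\Omega(n)/(\alpha-\lambda\beta)\Omega(n)$, $\lambda\in K$, correspond to the points of an affine line in $\XX$. From
\[
(\alpha-\lambda\beta)(\alpha-\mu\beta)=(1+\lambda-\mu)\alpha\beta
\]
we see that the syzygy of $M_\lambda$ is $M_{\lambda+1}$. Thus $\theta=g[-1]$ acts on this line by a nonzero translation.
\end{proof}

For the algebra $A(1,n)$ of \cite{HS1}, the same computation gives $\varphi(z)=-z$. So Theorem~\ref{th:dom} shows that $\Omega(n)$ and $A(1,n)$ are not even stably equivalent, in any characteristic.

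The algebras $\Lambda_\lambda$ of \cite{AIS} have type $(2,3)$, $m=2$ and $\varphi(z)=\lambda z$. They are therefore pairwise not stably equivalent. Their derived inequivalence is conjectured in \cite{AIS}, where a proof by Asashiba is announced.

\section{Foundations.}\label{sec:4}

A subcategory of $\cT$ is called \emph{exceptional} if it is the thick subcategory generated by an exceptional sequence. This class is closed under taking perpendicular categories \cite{CB}, \cite{Me}. In a semiorthogonal decomposition $\langle\cU,\cV\rangle$ we have $\Hom(\cV,\cU)=0$. Recall that $\cT=\langle\cU,\cV\rangle$ implies $\cT=\langle\Se\cV,\cU\rangle$.

A \emph{foundation} is a $\sigma$-stable exceptional subcategory $\cW$ with
\[
\cT=\langle\psi^{a-1}\cW,\dots,\psi\cW,\cW\rangle .
\]
The simple modules of height $0$ generate a foundation $\cW_B$.

Let $a\geq2$, and let $\cW=\langle\cU,\cV\rangle$ be a foundation with $\cU,\cV$ exceptional and $\sigma$-stable. Since $\Se\cV=\psi^a\cV$, the subcategories $\langle\psi\cV,\cU\rangle$ and $\langle\cV,\psi^{-1}\cU\rangle$ are foundations too. Passing to one of them is called a \emph{move}. Two foundations are \emph{equivalent} if they are related by a sequence of moves.

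A \emph{lift} of $\cW$ is a $\sigma$-stable thick subcategory $\cD_0\subset\cD$ with $\pi\cD_0=\cW$, such that the categories $\cD_i=\psi^i\cD_0$ satisfy:
\begin{enumerate}
\item[(L1)] they generate $\cD$, and $\Hom(\cD_i,\cD_j)=0$ for $i<j$;
\item[(L2)] $\pi$ is bijective on $\Hom(X,Y)$ for $X\in\cD_i$, $Y\in\cD_j$ and $i\geq j$.
\end{enumerate}

\begin{lemma}\label{lem:lift}
The foundation $\cW_B$ has a lift, and so has every foundation equivalent to it.
\end{lemma}

\begin{proof}
Let $\cD_0$ be generated by the $S_x$ with $d(x)=0$. Condition (L1) is clear. The functor $\pi$ is bijective on $\Hom(S_x,S_y[k])$ for $k\geq0$. For $k<0$ and $d(y)\leq d(x)$ we have
\[
\Hom_\cT(S_x,S_y[k])\cong D\Hom_\cT(S_y,S_{\nu x}[-k-1])=0,
\]
because $d(\nu x)>d(y)$. This proves (L2).

Now let $\cD_0=\langle\tilde\cU,\tilde\cV\rangle$ lift $\langle\cU,\cV\rangle$, and consider $\langle\psi\tilde\cV,\tilde\cU\rangle$. The only new condition concerns $\Hom(\tilde\cU,\psi\tilde\cV)$. It vanishes in $\cD$ by (L1), and in $\cT$ because $a\geq2$. The other move differs from this one by $\psi^{-1}$.
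\end{proof}

Suppose that $\Phi$ is as in Theorem~\ref{th:main}(3). Then $m=m'$, so $a$ and $b$ agree for $g$ and $g'$. With the same choice of $u,v$, the subcategory $\Phi\cW_{B'}$ is a foundation.

\begin{proposition}\label{prop:lift}
If $\Phi\cW_{B'}$ has a lift, then $A$ and $A'$ are derived equivalent.
\end{proposition}

\begin{proof}
Let $(\cD_i)$ be given by a lift. For an interval $J$, let $\cD_J$ be generated by the $\cD_i$ with $i\in J$. If $J$ consists of $a$ consecutive integers, then $\pi:\cD_J\to\cT$ is an equivalence. So every $\hB'$-module $M$ with heights in $J$ determines an object $\tilde M\in\cD_J$ with $\pi\tilde M\cong\Phi M$. Put $X_y=\tilde S'_y\in\cD_{d(y)}$. Each $\tilde M$ is an iterated extension of objects $X_y$.

Let $x$ be an object of $\hB'$ of height $i$. There is an exact sequence
\[
0\to M\to P'_x\to Q\to0,
\]
where $M$ lives in height $i-a$, and $Q$ is the projective module at $x$ over the window $[i-a+1,i]$. The connecting map $Q\to M[1]$ is a stable isomorphism. By (L2), its image under $\Phi$ lifts to a morphism which we complete to a triangle
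\[
T_x\to\tilde Q\to\tilde M[1]\to T_x[1].
\]
Then $\pi T_x=0$, so $T_x$ is perfect. We claim that
\begin{equation}\label{eq:dual}
\Hom(T_x,X_y[k])=K\ \text{ if }(y,k)=(x,0),\ \text{ and }0\text{ otherwise.}
\end{equation}
For $d(y)>i$ this follows from (L1). For $d(y)\leq i-a$ it follows from (L2), since $\pi T_x=0$. For the remaining $y$, the space equals $\Hom(\tilde Q,X_y[k])$ by (L1), and this is $\Ext^k(Q,S'_y)$ computed over the window.

Each $T_y$ is an iterated extension of objects $X_z$, with multiplicities $[P'_y:S'_z]$. Hence $\Hom(T_x,T_y[k])=0$ for $k\neq0$, and the full subcategory $\cE$ on the $T_x$ is locally bounded.

Next we show that $\cE$ generates the perfect complexes. The $T_x$ of height $i$ generate $\cD_{\leq i}$ modulo $\cD_{<i}$, and they have no morphisms to $\cD_{<i}$. Let $Y$ be perfect, say $Y\in\cD_{[r,s]}$. It follows that there is a triangle $P\to Y\to Y'\to P[1]$, with $P$ in the thick closure of $\cE$ and $Y'\in\cD_{\leq r}$. By (L2), $\Hom(Y,Y')=\Hom(\pi Y,\pi Y')=0$. So $Y$ is a summand of $P$.

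Thus $\cE$ is a tilting subcategory. The construction gives $gT_x\cong T_{g'x}$ and $\nu T_x\cong T_{\nu x}$. So $\cE$ is selfinjective, we may choose it $g$-stable, and $A$ is derived equivalent to $\cE/g$.

By \eqref{eq:dual}, the $X_y$ correspond to the simple $\cE$-modules. Hence the composite $\umod\hB'\to\cT\simeq\umod\cE$ matches the simple modules and intertwines $g'$ with $g$. Lemma~\ref{lem:rec} gives $\cE/g\cong A'$.
\end{proof}

The rest of this section proves the following key fact.

\begin{proposition}\label{prop:conn}
If $a=2$, then all foundations are equivalent.
\end{proposition}

Call an exceptional subcategory $\cW$ \emph{modular} if $\cW\cap\cH$ is equivalent to the module category of a hereditary algebra. In the tilted case every exceptional subcategory is modular \cite{GL}, \cite{CB}. In the tubular case, those perpendicular to an exceptional vector bundle are modular, by the theorem of H\"ubner and Lenzing (see \cite{Me}). In particular foundations are modular: $\cW$ and $\psi\cW$ generate $\cT$, so both contain exceptional bundles.

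Let $f:K_0\to\ZZ$ be the dimension in the tilted case and the rank in the tubular case. It is $\sigma$-invariant and nonnegative on $\cH$. Put $h=f\rho^{-1}$. For an exceptional subcategory $\cW$, choose bases $(p_i)$, $(s_i)$ of $K_0(\cW)$ with $\chi(p_i,s_j)=\delta_{ij}$, and set
\[
N(\cW)=\sum_if(p_i)h(s_i).
\]
This integer does not depend on the bases.

A \emph{block} is a subcategory generated by one $\sigma$-orbit of pairwise orthogonal exceptional objects. Let $\cW_0=\langle\cU,\cV_0\rangle$ be a foundation, where $\cV_0$ is a block with $s$ generators. Write $\cW_k=\langle\cU,\cV_k\rangle=\langle\cV_k^\flat,\cU\rangle$ and put $\cV_{k+1}=\psi^{-1}\cV_k^\flat$. This recursion can be run in both directions, and defines equivalent foundations $\cW_k$, $k\in\ZZ$. Since $\cT=\langle\cW_k,\psi^{-1}\cW_k\rangle$, we have
\begin{equation}\label{eq:R}
\cT=\langle\cU,\cR,\psi^{-1}\cU\rangle,\qquad \cR=\langle\cV_k,\cV_{k+1}\rangle\quad\text{for all }k.
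\end{equation}
Here $\cR$ depends only on $\cU$.

For $e\in K_0(\cV_k)$, let $e^\flat\in K_0(\cV_k^\flat)$ be the class congruent to $e$ modulo $K_0(\cU)$. Let $x_0$ be the sum of the classes of the generators of $\cV_0$ in $\cH$, and define $x_k$ by $x_{k+1}=\rho^{-1}x_k^\flat$. Up to sign, $x_k$ is the corresponding sum for $\cV_k$. Extending dual bases of $K_0(\cU)$ by the classes $e$ of the generators and the classes $e^\flat$, we obtain
\begin{equation}\label{eq:N}
N(\cW_k)=N(\cU)+s^{-1}f(x_k)f(x_{k+1}).
\end{equation}

\begin{lemma}\label{lem:two}
There is an integer $c$ with $\chi(x_k,x_{k+1})=sc$ and $x_{k-1}+x_{k+1}=cx_k$ for all $k$. If $\cR$ is modular, then $N(\cW_k)\leq N(\cU)$ for some $k$.
\end{lemma}

\begin{proof}
The fixed lattice $L=K_0(\cR)^\sigma$ has the basis $x_k,x_{k+1}$, with $\chi(x_k,x_k)=s$ and $\chi(x_{k+1},x_k)=0$. Since $\Hom(\psi^{-1}\cU,\cR)=0$, we have
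\[
\chi(x_{k+2},x_k)=\chi(\rho^{-1}x_{k+1},x_k)=\chi(\tau^{-1}x_k^\flat,x_k)=-\chi(x_k,x_k^\flat)=-s.
\]
Together with $\chi(x_{k+2},x_{k+1})=0$, this gives $x_{k+2}=c_kx_{k+1}-x_k$, where $sc_k=\chi(x_k,x_{k+1})$. Pairing with $x_{k+1}$ on the left gives $c_{k+1}=c_k$.

Suppose that $\cR$ is modular and $f(x_k)f(x_{k+1})>0$ for all $k$. Then all $f(x_k)$ are positive, which forces $c\geq2$. Moreover, all $x_k$ are classes of objects of $\cR\cap\cH$. So they lie in the cone spanned by $y_1,y_2$, the sums over the two $\sigma$-orbits of simple objects of $\cR\cap\cH$. The quiver of this category is acyclic, so no arrow joins two vertices of one orbit. Hence $\chi(y_i,y_i)>0$.

If $c=2$, the $x_k$ form a nonconstant arithmetic progression indexed by $\ZZ$, which cannot stay in this cone. If $c>2$, then $x_k=\lambda^kw+\lambda^{-k}w'$ with $\lambda>1$, where $w,w'$ are independent isotropic vectors of the cone. A binary quadratic form which is positive at $y_1,y_2$ and zero at $w,w'$ is negative between $w$ and $w'$. This contradicts $\chi(x_0,x_0)=s$. Now apply \eqref{eq:N}.
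\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:conn}]
For a foundation $\cW$, let $S_i$, $P_i$, $I_i$ be the simple, indecomposable projective and indecomposable injective objects of $\cW\cap\cH$. Then
\[
N(\cW)=\sum_i f(S_i)h(I_i).
\]
In the tubular case this is nonnegative. In the tilted case a term is negative only if $I_i\in\cI$, and then $f(S_i)\leq f(I_i)$ is bounded. So each equivalence class contains a foundation $\cW$ with $N(\cW)$ minimal.

Fix such a $\cW$ and an index $i$. Let $\cU$ be generated by the simple objects outside the $\sigma$-orbit of $S_i$. Then $\cW=\langle\cU,\cV_0\rangle$, where $\cV_0$ is the block generated by the orbit of $P_i$, and $[P_i]^\flat=[I_i]$. By \eqref{eq:N}, Lemma~\ref{lem:two} and minimality,
\begin{equation}\label{eq:min}
f(P_i)h(I_i)\leq0\quad\text{whenever $\cR$ is modular.}
\end{equation}

In the tilted case, \eqref{eq:min} shows that $I_i\in\cI$ for every $i$. Both $\cI$ and the set of the $I_i$ have $n/2$ elements. So $\cW$ is generated by $\cI$, and the proposition follows.

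In the tubular case, choose $S_i$ of positive rank. Then $P_i$ and $I_i$ have positive rank, so $\cR$ is not modular by \eqref{eq:min}. Hence $\cU$ is generated by sheaves of finite length. Call a foundation $\langle\cU,\cV_0\rangle$ \emph{reduced} if $\cU$ is generated by sheaves of finite length and $\cV_0$ is a block. Then all $\cV_k$ are generated by bundles. It remains to connect the reduced foundations.

\smallskip
\emph{Step 1. Reduced foundations with the same $\cU$ are equivalent.} The lattice $L$ contains the class $\delta$ of an ordinary simple sheaf, which lies in the radical of the symmetrized Euler form. So $c=\pm2$, and the only $x\in L$ with $\chi(x,x)=s$ are the $\pm x_k$. Also one of $x_{k+1}\pm x_k$ is a nonzero multiple of $\delta$, so $\cV_k$ and $\cV_{k+1}$ have different slopes.

Let $\langle\cU,\cV'\rangle$ be another reduced foundation. Then $\cV'\subset\cR$, and the sum $x'$ of the classes of its generators is $\pm x_k$ for some $k$. Thus $\chi(x_{k+1},x')=0$. Between generators of $\cV_{k+1}$ and of $\cV'$, either all $\Hom$ or all $\Ext^1$ vanish, because the two slopes differ. Hence both vanish. So $\cV'\subset\cR\cap\cV_{k+1}^\perp=\cV_k$, and $\cV'=\cV_k$.

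\smallskip
\emph{Step 2. Moves bring $\cU$ to a fixed position.} By \eqref{eq:R}, $\cR^\perp=\langle\rho\cU,\cU\rangle$. As $\cR$ is generated by bundles, the sheaves of finite length in $\cR^\perp$ are closed under subquotients. So $\cR^\perp$ is generated by simple sheaves.

Let $Y$ be a $\sigma$-orbit of weighted points, and let a subscript $Y$ denote the part supported on $Y$. Let $l_Y$ be the number of $\sigma$-orbits of simple sheaves on $Y$. They are permuted cyclically by $\tau$, and $\cR^\perp$ cannot contain them all. Now $K_0^\sigma$ has rank $2+\sum_Y(l_Y-1)$ and $L$ has rank $2$. So $\cR^\perp$ contains exactly $l_Y-1$ of these orbits, for every $Y$.

Write $\cU=\cU_Y\times\cU'$. A move takes $\langle\cU_Y,\cU',\cV_0\rangle$ to $\langle\cU',\cV_0,\rho^{-1}\cU_Y\rangle$. The latter is a reduced foundation, with $\cU$ replaced by $\langle\cU',\rho^{-1}\cU_Y\rangle$.

Suppose that $\rho Y\neq Y$. One such move makes $\cU_{\rho Y}=0$. Then $\cU_Y=(\cR^\perp)_Y$ is generated by all but one orbit of simple sheaves on $Y$. Two further moves replace $\cU_Y$ by $\tau^{-1}\cU_Y$, so all $l_Y$ possibilities are reached.

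Suppose that $\rho Y=Y$. Then $l_Y-1$ is even, and $l_Y$ divides a weight, so $l_Y$ is $1$ or $3$. If $l_Y=1$, then $\cU_Y=0$. If $l_Y=3$, then $\cU_Y$ is generated by the orbit of one sheaf $E$, and $(\cR^\perp)_Y$ has only one orbit of indecomposable sheaves that are not simple. The sheaves $E$ and $\rho E$ have the same length and lie in different orbits, so $E$ is simple. Since $\rho$ permutes the three orbits of simple sheaves transitively, all possibilities are again reached.

These moves are independent for different sets $Y\cup\rho Y$. With Step 1, this completes the proof.
\end{proof}

\section{Stable equivalences.}\label{sec:5}

Write $\cO=\cT/g=\umod A$ and $\cO'=\cT'/g'=\umod A'$.

\begin{proposition}\label{prop:stable}
If there is an equivalence $F:\cO'\to\cO$, then condition (3) of Theorem~\ref{th:main} holds. In the tubular case, $\Phi$ can be chosen so that $\Phi X\cong FX$ in $\cO$ for all exceptional objects $X$ of $\cT'$.
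\end{proposition}

\begin{proof}
The functor $F$ commutes with the Serre functors and induces an isomorphism of the stable Auslander--Reiten quivers \cite[X.1.9]{ARS}. These consist of tubes exactly in the tubular case. So both algebras are in the same case.

\smallskip
\emph{The tilted case.} The components of $\cO$ with finitely many $\tau$-orbits are the images of $\cC,\dots,\cC[m-1]$. So $m=m'$, and after composing $F$ with a shift we may assume that it maps the image of $\cC'$ onto that of $\cC$.

For $X,Y\in\cC$, we have $\cO(X,Y)=\bigoplus_{k\geq0}\Hom(X,g^kY)$, and the infinite radical is the sum of the terms with $k>0$. Hence $F$ induces an equivalence $\bar F:\cC'\to\cC$. The $m$-th power of the Serre functor of $\cO$ induces $\gamma=g^{-1}\Se^m$ on $\cC$. Therefore $\bar F\gamma'\cong\gamma\bar F$.

Choose a section $\Sigma'$ of $\cC'$. Its image is a section, so there is a triangle equivalence $\Phi$ which agrees with $\bar F$ on $\Sigma'$. The successors of $\bar F\Sigma'$ in $\cC$ are preprojective modules over $\End\bar F\Sigma'$, so $\Hom(\bar F\Sigma',-)$ is fully faithful on them. Hence $\Phi\cong\bar F$ on the successors of $\Sigma'$.

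Take a section $\Sigma''$ such that $\Sigma''$ and $\gamma'\Sigma''$ consist of such successors. Then $\Phi\gamma'$ and $\gamma\Phi$ agree on the tilting subcategory $\Sigma''$, so they are isomorphic. Thus $\Phi g'\cong g\Phi$.

\smallskip
\emph{The tubular case.} We need two properties of $\cT$.
\begin{enumerate}
\item[(a)] If the phases of two tubes satisfy $0<\phi(\mathbf v)-\phi(\mathbf t)<1$, then $\Hom(\mathbf t,\mathbf v)\neq0$.
\item[(b)] If $\phi(X)<\phi(\mathbf u)<\phi(Y)$, every morphism $X\to Y$ factors through $\operatorname{add}\mathbf u$.
\end{enumerate}
For (a), apply an autoequivalence so that $\mathbf v$ consists of sheaves of finite length. For (b), do the same with $\mathbf u$, supported at a point $t$. If $\Hom(X,Y)\ne0$, then $X$ and $Y[-1]$ are bundles. For $k\gg0$ we have $\Ext^1(X(-kt),Y[-1])=0$, so the morphism factors through $X/X(-kt)$.

The phases of the tubes of $\cO$ form a dense subset of the circle $\mathbb R/m\ZZ$. Let $\mathbf t\neq\mathbf v$ be tubes with $\cO(\mathbf t,\mathbf v)\neq0$. Consider the open positively oriented arc from $\mathbf t$ to $\mathbf v$, of length in $(0,m]$. Let $\mathbf u$ be a third tube. We claim that $\mathbf u$ lies in this arc if and only if all morphisms from $\mathbf t$ to $\mathbf v$ factor through $\operatorname{add}\mathbf u$.

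One implication is (b). For the other, take lifts of $\mathbf t,\mathbf v$ whose phase difference is the length of the arc. There is a nonzero morphism between them, by (a) and the assumption. If it factors through $\operatorname{add}\mathbf u$ in $\cO$, then it factors in $\cT$ through lifts of $\mathbf u$ of intermediate phase. The two end phases are excluded, because distinct tubes of equal phase are orthogonal. This proves the claim.

So $F$ and its quasi-inverse preserve such arcs, and by (a) these include all sufficiently short arcs between tubes. It follows that $F$ induces a bijection of phases which is increasing on short arcs. It therefore extends to an orientation-preserving homeomorphism $\mathbb R/m'\ZZ\to\mathbb R/m\ZZ$. Lifting this to $\mathbb R$, we obtain a bijection $\tilde F$ between the indecomposables of $\cT'$ and of $\cT$. It lifts $F$, preserves the order of phases, and satisfies $\tilde Fg'=g\tilde F$.

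For indecomposable $X,Y\in\cT$, put
\[
\cO^+(X,Y)=\bigoplus_{k\geq0}\Hom(X,g^kY)\subset\cO(X,Y).
\]
These subspaces are closed under composition. If $\phi(Y)<\phi(X)+m$, then $\cO^+(X,Y)=\cO(X,Y)$. In general, by (b), $\cO^+(X,Y)$ is spanned by composites of morphisms between such pairs. Hence $F$ maps $\cO'^+(X,Y)$ onto $\cO^+(\tilde FX,\tilde FY)$. Since
\[
\Hom(X,Y)=\cO^+(X,Y)/\cO^+(X,gY),
\]
the bijection $\tilde F$ becomes an equivalence of $K$-categories $\cT'\to\cT$.

On objects, $\tilde F$ commutes with $\Se$ and $\tau$, hence with the shift. So it takes a tilting object $T$ to a tilting object, and some triangle equivalence $\Phi$ agrees with $\tilde F$ on $T$. For exceptional $X$, the objects $\Phi X$ and $\tilde FX$ are exceptional. They receive spaces of morphisms of equal dimension from all shifts of the summands of $\Phi T$, so they are isomorphic. Therefore $\Phi^{-1}g^{-1}\Phi g'$ fixes all exceptional objects, and is isomorphic to the identity.
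\end{proof}

\section{Proof of the main result.}\label{sec:6}

We need one explicit family. For $\lambda\in K\setminus\{0,1\}$ and $c\in K$, let $\Lambda(\lambda,c)$ have vertices $1,2$, loops $\alpha$ at $1$ and $\beta$ at $2$, arrows $\xi:1\to2$ and $\eta:2\to1$, and relations
\[
\xi\eta=\alpha^2+c\alpha^3,\quad \eta\xi=\lambda\beta^2,\quad \alpha\xi=\xi\beta,\quad \eta\alpha=\beta\eta,\quad \alpha^2\xi=\eta\alpha^2=\alpha^4=0 .
\]
This is a symmetric algebra of dimension $12$, in which $z=\alpha+\beta$ is central. In the notation of \cite{HS2}, $\Lambda_3'(\lambda)=\Lambda(\lambda,0)$ and $\Lambda_3(\lambda)=\Lambda(\lambda,-1)$. Rescaling the arrows identifies all $\Lambda(\lambda,c)$ with $c\neq0$. Exchanging the vertices gives $\Lambda(\lambda,c)\cong\Lambda(\lambda^{-1},-c)$.

\begin{lemma}\label{lem:mut}
The left tilting mutation of $\Lambda(\lambda,c)$ at the vertex $2$ is $\Lambda(\lambda^*,(1-\lambda^*)c)$, where $\lambda^*=\lambda/(\lambda-1)$. The algebras $\Lambda_3'(\lambda)$ and $\Lambda_3'(\mu)$ are derived equivalent if and only if $\mu\in[\lambda]$, and this holds if and only if their weighted projective lines are isomorphic.
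\end{lemma}

\begin{proof}
The mutation is $T_1\oplus T_2$, where $T_1=P_1$ and $T_2=(\xi:P_2\to P_1)$. Chain endomorphisms of $T_2$ are pairs of elements of $K[z]/(z^4)$ which are congruent modulo $z^2$. The null-homotopic ones are spanned by $(\lambda z^2,z^2+cz^3)$ and $(\lambda z^3,z^3)$. So $\End T_2=K[z]/(z^4)$.

The spaces $\Hom(T_1,T_2)$ and $\Hom(T_2,T_1)$ have dimension $2$. Over $K[z]$ they are generated by the inclusion $\eta'$ and by the map $\xi'$ given by $\xi\eta$. We find
\[
\xi'\eta'=z^2+cz^3,\qquad \eta'\xi'=(0,z^2+cz^3)=\lambda^*(z^2+\lambda^*cz^3).
\]
Replacing $\xi'$ by $(1-\lambda^*cz)\xi'$ proves the first statement. As $\lambda\mapsto\lambda^*$ and $\lambda\mapsto\lambda^{-1}$ generate the orbit $[\lambda]$, the condition $\mu\in[\lambda]$ implies derived equivalence.

Grade $\Lambda_3'(\lambda)$ by path length. A window of the covering is the extension of a hereditary algebra of type $\widetilde{\mathbb A}_3$, with exceptional tubes at $0$ and $\infty$, by the simple homogeneous modules at $1$ and $\lambda$. So $\XX$ has the weighted points $0,\infty,1,\lambda$, and its isomorphism class is given by $[\lambda]$. By Proposition~\ref{prop:stable}, it is a stable, hence a derived, invariant.
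\end{proof}

We also use the following part of the classification in \cite{BiS} and \cite{BiHS1}. See also \cite[Theorem 4.1]{BES}.

\begin{proposition}\label{prop:known}
A weakly symmetric algebra of tubular type with nonsingular Cartan matrix is not local. Those of type $(2,2,2,2)$ with two simple modules are the $\Lambda_3'(\lambda)$. Those of type $(3,3,3)$ with two simple modules form one derived equivalence class, and so do those of type $(2,4,4)$ with three simple modules.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The implication (1)$\Rightarrow$(2) is due to Rickard \cite{R1}, and (2)$\Rightarrow$(3) is Proposition~\ref{prop:stable}. Assume (3).

If $a=1$, the only foundation is $\cT$. If $a=2$, all foundations are equivalent by Proposition~\ref{prop:conn}. In both cases (1) follows from Lemma~\ref{lem:lift} and Proposition~\ref{prop:lift}.

So let $a\geq3$. Then $B$ is tubular, and $a\in\{3,4,6\}$ divides $n\in\{6,8,9,10\}$. The possibilities are type $(2,2,2,2)$ with $a=3$ or $6$, type $(3,3,3)$ with $a=4$, and type $(2,4,4)$ with $a=3$.

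\smallskip
\emph{Case 1: $\sigma$ fixes all objects of $\hB$.} Then $\sigma$ is isomorphic to the identity on $\cT$, and by (3) the same holds for $\sigma'$ on $\cT'$. By Lemma~\ref{lem:rec}, we may assume that $g=\psi^b$ and $g'=\psi'^b$.

The algebra $\hB/\psi$ is weakly symmetric with $n/a$ simple modules. The cokernel of its Cartan matrix is $K_0/(1-\psi)K_0$. This group is finite: $\psi$ is a nontrivial rotation of $\ZZ^2$, and $\psi^a=\tau$ has no fixed vector in the kernel of $(\rk,\deg)$. The same applies to $\hB'/\psi'$, which has the same weighted projective line. By Proposition~\ref{prop:known} and Lemma~\ref{lem:mut}, we have $a\neq6$, and the algebras $\hB/\psi$ and $\hB'/\psi'$ are derived equivalent.

Tilting complexes over a graded algebra are gradable \cite{Ro}. So this equivalence comes from a $\psi$-stable tilting subcategory $\cE$ over $\hB$, with $\cE/\psi\cong\hB'/\psi'$. The induced stable equivalence takes the simple $\hB'/\psi'$-modules to the push-downs of the simple $\cE$-modules. The simple $\hB'$-modules are exceptional. Hence Proposition~\ref{prop:stable} gives a triangle equivalence $\cT'\to\cT\simeq\umod\cE$ which matches the simple modules and intertwines $\psi'$ with $\psi$. By Lemma~\ref{lem:rec}, $A'\cong\cE/\psi^b$, and this algebra is derived equivalent to $A$.

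\smallskip
\emph{Case 2: $\sigma$ moves some object.} Then $n/a\geq2$. The simple modules of a window form a basis of $K_0$. So the trace of $\sigma$ on $K_0$ is $a$ times the number of fixed objects of height $0$. On the other hand, the trace equals $2+\sum_t(f_t-1)$. Here $t$ runs through the weighted points fixed by $\sigma$, and $f_t$ is the number of simple sheaves at $t$ fixed by $\sigma$.

In type $(3,3,3)$, $\sigma$ exchanges the two objects of height $0$, so it is an involution of trace $0$. But an involution fixes all simple sheaves at a fixed point of weight $3$, so its trace is at least $2$. This is a contradiction.

In type $(2,4,4)$, we may assume after conjugation that $\psi$ permutes the slopes $\infty,0,1$ cyclically. Each slope contains two tubes of rank $4$. For the slopes $0$ and $1$, their mouths are the line bundles of that degree. Write $\sigma=(L,\iota^\varepsilon)$, where $\iota$ exchanges the two points of weight $4$. Let $\bar L$ be the class of $L$ in $\Pic_0\XX/\ZZ\omega=\ZZ/2$, a group generated by the difference of these two points.

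Then $\sigma$ exchanges the two tubes of slope $\infty$, $0$, $1$ exactly when $\varepsilon$, $\bar L$, $\bar L+\varepsilon$, respectively, is nonzero in $\ZZ/2$. As $\sigma$ commutes with $\psi$, these three elements are equal, hence zero. So $\sigma$ is a nontrivial power of $\tau$. Its trace is then $\pm1$, which is not divisible by $3$. This is again a contradiction.

There remains type $(2,2,2,2)$ with $a=3$, where $\sigma$ exchanges the two objects of each height. Replacing $\psi$ by $\psi\sigma$ if necessary, we may assume that $\psi^3\cong\nu$. Put $q=\psi^{-1}$. The class $e$ of a simple module of height $0$ generates $K_0$ over the commutative ring $Q\subset\End K_0$ generated by $q$ and $\sigma$. The composition factors of its projective cover give a relation
\[
1+(c_1+c_2\sigma)(q+q^2)+q^3=0 ,
\]
where the two middle coefficients agree because $[P_x:S_y]=[P_y:S_{\nu^{-1}x}]$.

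On $\ZZ^2$ we have $\sigma=1$ and $1+q+q^2=0$, so $c_1+c_2=2$. On the kernel of $(\rk,\deg)$ we have $q^3=\tau^{-1}=-1$. This kernel contains the $(-1)$-eigenspace of $\sigma$, which is cyclic of rank $3$ under $q$. So $c_1=c_2=1$. Comparing ranks, we get
\[
Q=\ZZ[q,\sigma]/\big(\sigma^2-1,\ 1+q^3+(1+\sigma)(q+q^2)\big).
\]
Setting $\sigma=\pm1$ embeds $Q$ into $Q_+\times Q_-$, where
\[
Q_+=\ZZ\times\ZZ[q]/(1+q+q^2),\qquad Q_-=\ZZ[q]/(1+q^3).
\]
The units of $Q_-$ are the six powers of $q$. A unit of $Q$ with image $1$ in $Q_-$ is congruent to $1$ modulo $2$ in $Q_+$, so its image there is one of $(\pm1,\pm1)$. These four elements are $1,-\sigma,-q^3,\sigma q^3$. Thus all units of $Q$ have the form $\pm q^i\sigma^j$.

For a simple $\hB'$-module $S'$ of height $0$, the class of $\Phi S'$ also generates $K_0$ over $Q$. So it equals $\pm q^i\sigma^je$ for some $i,j$. Since exceptional objects are determined up to shift by their classes, $\Phi\cW_{B'}=\psi^{-i}\cW_B$. This foundation has a lift, and Proposition~\ref{prop:lift} gives (1).
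\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:dom}]
By the Morita classification, \cite{BHS2} and Proposition~\ref{prop:omega}, every algebra in question is derived equivalent to one of Euclidean type. By Theorem~\ref{th:main}, the derived and the stable class of the latter are both determined by, and determine, the line $\XX$ and the conjugacy class of $g=\theta[m]$. By Section~\ref{sec:2} and Proposition~\ref{prop:exist}, the triples which occur are exactly those stated.
\end{proof}

\section{Derived normal forms of nondomestic algebras.}\label{sec:7}

The algebras of tubular type are classified by Theorem~\ref{th:main}. By \cite{BiHS2}, a nonstandard nondomestic selfinjective algebra of polynomial growth is derived equivalent to $\Lambda_2$ in characteristic $3$, or to one of $\Lambda_3(\lambda)$, $\Lambda_5$, $\Lambda_9$, $\Lambda_{10}$ in characteristic $2$. The last four have $2$, $3$, $4$ and $5$ simple modules. By \cite[Theorem 1.2]{BES}, none of these algebras is derived equivalent to a standard one. So Theorem~\ref{th:scalar} completes the classification.

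\begin{proof}[Proof of Theorem~\ref{th:scalar}]
The family $\Lambda_3'(\lambda)$ was treated in Lemma~\ref{lem:mut}.

\smallskip
\emph{The algebras $\Lambda_3(\lambda)$.} These algebras are isomorphic to their opposites. By Lemma~\ref{lem:mut}, the algebras obtained from $\Lambda_3(\lambda)$ by iterated left and right mutations are therefore exactly the $\Lambda_3(\mu)$ with $\mu\in[\lambda]$.

Each of them becomes a Nakayama algebra modulo the central element $z$. Factoring out central elements of the radical preserves the number of two-term silting complexes \cite{EJR}, so this number is finite. For a symmetric algebra, if this finiteness holds after every sequence of mutations, then every tilting complex is obtained by iterated mutation \cite{AM}. So the derived class of $\Lambda_3(\lambda)$ consists of the $\Lambda_3(\mu)$ with $\mu\in[\lambda]$.

Finally, an isomorphism $\Lambda_3(\mu)\cong\Lambda_3(\mu')$ induces one between the graded algebras $\Lambda_3'(\mu)$ and $\Lambda_3'(\mu')$ of the radical filtrations. Hence $\mu'\in[\mu]$ by Lemma~\ref{lem:mut}.

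\smallskip
\emph{The algebras $A_1(\lambda)$.} The arrows are $\alpha:1\to2$, $\gamma:2\to1$, $\delta:2\to3$, $\beta:3\to2$. With $x=\gamma\alpha$ and $y=\delta\beta$, the relations are
\[
\alpha(x-y)=0,\quad (x-y)\gamma=0,\quad \beta(x-\lambda y)=0,\quad (x-\lambda y)\delta=0 .
\]
Give $\alpha,\beta$ degree $1$ and $\gamma,\delta$ degree $0$. A window of the covering is the coextension of the hereditary algebra with the parallel paths $x,y$ by the simple homogeneous modules at $1$ and $\lambda$. So $\XX$ has the weighted points $0,\infty,1,\lambda$, and derived equivalence implies $\mu\in[\lambda]$ by Theorem~\ref{th:main}.

Conversely, exchanging the vertices $1$ and $3$ gives $A_1(\lambda)\cong A_1(1/\lambda)$. Consider the tilting complex $T=T_1\oplus P_2\oplus P_3$, where $T_1=(\gamma:P_1\to P_2)$. Let $\alpha':P_2\to T_1$ be the inclusion, and let $\gamma':T_1\to P_2$ be given by $y-x$. Then $\gamma'\alpha'=y-x$ and $\alpha'x=0$. It follows that $\alpha',\gamma',\delta,\beta$ satisfy the relations of $A_1(1-\lambda)$.

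The resulting homomorphism $A_1(1-\lambda)\to\End T$ is injective on the socle. This is clear at the vertices $2$ and $3$. At the vertex $1$, a symmetrizing form of $\End T$ takes the same value on $(\alpha'\gamma')^2$ as on the nonzero socle element $(y-x)^2=(1-\lambda)y^2$. Both algebras have the Cartan matrix with rows $(3,2,1)$, $(2,4,2)$, $(1,2,3)$, so the homomorphism is an isomorphism. Since $\lambda\mapsto1/\lambda$ and $\lambda\mapsto1-\lambda$ generate the orbit $[\lambda]$, the proof is complete.
\end{proof}

\end{document}
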